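# A short proof of Lecouvey's theorem on stabilized power sum plethysms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lecouvey proved that, in large rank, the coefficients of a power sum plethysm of an orthogonal or symplectic character are signed branching coefficients from an odd orthogonal group to a Levi subgroup. We give a short proof from Weyl's character formula and basic facts about symmetric functions. It consists of one coefficient extraction and one degree bound, and it treats even and odd powers together. We also determine the exact range of ranks in which the formulas hold, which corrects the rank hypothesis in the symplectic case.

## 1. The theorem

Fix an integer $\ell\ge1$. A partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ has size $|\lambda|$, length $l(\lambda)$ and conjugate $\lambda'$. Ranks $n,m$ are positive integers.

Let $G$ be $SO_{2n+1}$, $Sp_{2n}$ or $SO_{2n}$ over $\mathbb C$. For $l(\lambda)\le n$, let $\chi^G_\lambda$ be the irreducible character of highest weight $\lambda$. When $G=SO_{2n}$ and $\lambda_n>0$, it denotes instead the sum of the two characters of highest weights $(\lambda_1,\dots,\lambda_{n-1},\pm\lambda_n)$, as in [L2]. The power sum plethysm $\psi\chi=p_\ell\circ\chi$ is the virtual character $g\mapsto\chi(g^\ell)$.

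**Coordinates for $SO_{2m+1}$.** Let
$$S=\{\pm\tfrac12,\pm\tfrac32,\dots,\pm(m-\tfrac12)\}.$$
Give $\mathbb C^{2m+1}$ a basis $v_s$, for $s\in S\cup\{0\}$, with $(v_s,v_t)=1$ if $s=-t$ and $0$ otherwise. Let $\delta_s$ be the weight of $v_s$ for the diagonal torus. We identify a weight $\sum_{s>0}\beta(s)\delta_s$ with the odd function $\beta$ on $S$. In these coordinates:

- The character lattice $P$ consists of the odd functions $S\to\mathbb Z$.
- The Weyl group $W$ consists of the permutations of $S$ commuting with $s\mapsto-s$. It acts by $(w\beta)(s)=\beta(w^{-1}s)$, and we write $\det$ for its sign character.
- The dominant weights are the weakly increasing ones. The partition $\mu$ is the weight with value $\mu_i$ at $m+\frac12-i$.
- The half sum of the positive roots is $\rho(s)=s$.

**The Levi subgroup.** A *class* is a congruence class of $S$ modulo $\ell$. Let $L\subset SO_{2m+1}$ be the subgroup that preserves $\operatorname{span}(v_s:s\in C)$ for every class $C\ne-C$. It is a Levi subgroup, and
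$$L\cong\prod_{\{C,-C\},\ C\ne-C}GL_{|C|}\ \times\ SO_{2r+1}.$$
Here $2r$ is the size of the unique class with $C=-C$, and $r=0$ if there is no such class.

The Weyl group $W_L$ consists of the $w\in W$ that preserve every class. Equivalently,
$$W_L=\{w\in W: w\rho-\rho\in\ell P\}.\tag{1}$$
With the inherited positive roots, a weight is $L$-dominant if and only if it is weakly increasing on each class.

**The sign and the weight.** Given a partition $\mu$ with $l(\mu)\le m$, we look for $w\in W$ and $\gamma\in P$ such that
$$w(\mu+\rho)=\rho+\ell\gamma,\qquad \gamma\ \text{is $L$-dominant}.\tag{2}$$

If no $w$ satisfies $w(\mu+\rho)\in\rho+\ell P$, put $\varepsilon(\mu)=0$. Otherwise these $w$ form a coset of $W_L$, by (1). Since $\mu+\rho$ is injective, exactly one of them makes $w(\mu+\rho)$ increasing on each class. Consecutive points of a class differ by $\ell$, so $\rho+\ell\gamma$ is strictly increasing on a class exactly when $\gamma$ is weakly increasing on it. Hence (2) has a unique solution, and we put $\varepsilon(\mu)=\det w$ and $\gamma_\mu=\gamma$.

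In words, we place the values of $\mu+\rho$ in their residue classes and sort each class. Appendix A checks that this gives the same sign and weight as Lecouvey's algorithms.

For $l(\lambda)\le m$, define the signed branching coefficient
$$b_m(\lambda,\mu)=\varepsilon(\mu)\,\big[V^{SO_{2m+1}}(\lambda):V^L(\gamma_\mu)\big].$$
It is read as $0$ if $l(\mu)>m$ or $\varepsilon(\mu)=0$.

**Theorem 1** (Lecouvey [L2, Theorem 4.5.1]). *Let $\lambda$ be a partition and let $n\ge\ell\,l(\lambda)$.*

*(a) If $G=SO_{2n+1}$ or $SO_{2n}$, then for every $m\ge\ell\,l(\lambda)$,*
$$\psi\chi^G_\lambda=\sum_{l(\mu)\le n}b_m(\lambda,\mu)\,\chi^G_\mu .$$

*(b) If $G=Sp_{2n}$, then for every $m\ge\ell\,l(\lambda')$,*
$$\psi\chi^G_\lambda=(-1)^{(\ell-1)|\lambda|}\sum_{l(\mu)\le n}b_m(\lambda',\mu')\,\chi^G_\mu .$$

*In particular, the coefficients do not depend on $n$, and they agree for the two orthogonal types.*

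In [L2] the theorem is stated for $m=n>\max(\ell\,l(\lambda),l(\lambda'))$. Part (a) contains that range. For (b), that hypothesis is too weak, because the proof applies (a) to $\lambda'$. Section 5 shows that (b) is false whenever $l(\lambda')\le m<\ell\,l(\lambda')$. So Theorem 1 covers every triple $(\lambda,\ell,n)$ for which the statement in [L2] is true.

## 2. Previous proofs and what is new

Lecouvey's proof has three parts.

1. The formula for $SO_{2m+1}$ in arbitrary rank is imported from [L1, Theorems 3.2.8 and 3.2.10]. Its proof uses the adjoint of $\psi$, infinite series of characters dual to the orbit sums, a Jacobi–Trudi identity for those series, and the partition function formula for branching. Even and odd $\ell$ are treated separately, with a subgroup whose embedding varies with $\mu$.
2. Stability is deduced from an explicit formula for the coefficients. That formula combines Littlewood's restriction rule, its inverse, and Littlewood's $\ell$-quotient rule for $p_\ell\circ s_\lambda$.
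3. The involution $\omega$ gives the symplectic case.

The character factorizations behind part 1 were later obtained by Ayyer and Kumari from ratios of determinants [AK]. Albion proved their universal versions, first from Jacobi–Trudi determinants [A1], and then from skew Schur expansions and the Littlewood decomposition [A2]. Section 5 of [A2] reinterprets Lecouvey's rules in that setting. These approaches use the combinatorics of cores and quotients and require separate sign computations.

This paper simplifies parts 1 and 2, and keeps Lecouvey's use of $\omega$.

- **Part 1 becomes one coefficient extraction (Section 3).** We first move $\mu+\rho$ into $\rho+\ell P$. Then one subgroup $L$ and one identity between Weyl denominators serve for all $\mu$ and both parities of $\ell$. The sign is supplied by Weyl's formula.
- **Part 2 becomes a degree bound (Section 4).** We use the fact that $\psi$ multiplies the degree in one variable by $\ell$. No rule for $p_\ell\circ s_\lambda$ and no Littlewood–Richardson coefficients are needed.

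The idea of keeping only the $\ell$-divisible terms of a Weyl denominator is not new. Rains used it to study powers of random matrices [R, §1], and identity (5) below is essentially his observation. Lecouvey applies it in [L1] to the denominator shifted by each $\mu$. The point here is that the unshifted case suffices.

Sections 3 and 4 contain the whole proof of Theorem 1 and use no result of [L1] or [L2]. The three classical facts about universal characters that we use are reproved in Appendix B. The sharpness result of Section 5 is, to my knowledge, new, and it is not needed for the proof.

## 3. The odd orthogonal group in any rank

**Proposition 2.** *For $SO_{2m+1}$ and every $\lambda$ with $l(\lambda)\le m$, we have $\psi\chi_\lambda=\sum_{l(\mu)\le m} b_m(\lambda,\mu)\chi_\mu$.*

*Proof.* Write characters in terms of the formal exponentials $e^\beta$, $\beta\in P$, so that $\psi e^\beta=e^{\ell\beta}$. Let $[e^\beta]F$ be the coefficient of $e^\beta$ in $F$. Let $\rho_L$ be the half sum of the positive roots of $L$, and put
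$$\Delta=\sum_{u\in W}\det(u)\,e^{u\rho-\rho},\qquad \Delta_L=\sum_{u\in W_L}\det(u)\,e^{u\rho_L-\rho_L}.$$

Let $c_\mu$ be the coefficient of $\chi_\mu$ in $\psi\chi_\lambda$. Weyl's character formula, for $SO_{2m+1}$ and for $L$, gives
$$c_\mu=\det(w)\,[e^{w(\mu+\rho)-\rho}]\,(\Delta\cdot\psi\chi_\lambda)\quad\text{for every }w\in W,\tag{3}$$
$$[V(\lambda):V^L(\gamma)]=[e^\gamma]\,(\Delta_L\chi_\lambda)\quad\text{for every $L$-dominant }\gamma\in P.\tag{4}$$

On a class $C$, the function $\rho$ is an arithmetic progression of difference $\ell$. The function $\rho_L$ takes the values $-\frac{|C|-1}2,\dots,\frac{|C|-1}2$ on $C$, whether $C$ belongs to a general linear factor or to the orthogonal factor. This is a progression of difference $1$. So $\rho-\ell\rho_L$ is constant on each class, and hence is fixed by $W_L$. Thus $u\rho-\rho=\ell(u\rho_L-\rho_L)$ for $u\in W_L$. Together with (1), this gives
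$$\Delta=\psi\Delta_L+(\text{terms with exponents outside }\ell P).\tag{5}$$

All exponents of $\psi\chi_\lambda$ lie in $\ell P$. So if $c_\mu\ne0$, then (3) with $w=1$ shows that $\mu+\rho\in u\rho+\ell P$ for some $u\in W$, and hence $\varepsilon(\mu)\ne0$.

If $\varepsilon(\mu)\neq0$, take $w$ and $\gamma$ from (2). By (3) and (5),
$$\varepsilon(\mu)\,c_\mu=[e^{\ell\gamma}]\,(\Delta\cdot\psi\chi_\lambda)=[e^{\ell\gamma}]\,\psi(\Delta_L\chi_\lambda)=[e^\gamma]\,(\Delta_L\chi_\lambda).$$
By (4), this is the required branching coefficient. ∎

## 4. Proof of Theorem 1

Let $\Lambda$ be the ring of symmetric functions in $x_1,x_2,\dots$, with Schur basis $s_\lambda$. Its ring involution $\omega$ satisfies $\omega s_\lambda=s_{\lambda'}$ and $\omega p_r=(-1)^{r-1}p_r$ [M, Chapter I]. The universal characters $o_\lambda,sp_\lambda\in\Lambda$ have the following classical properties ([KT]; see Appendix B).

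- **(U1)** Each of $o_\lambda$ and $sp_\lambda$ equals $s_\lambda$ plus an integer combination of the $s_\nu$ with $\nu\subsetneq\lambda$ and $|\nu|\equiv|\lambda|\pmod 2$. In particular, both families are bases of $\Lambda$.
- **(U2)** $\omega\, o_\lambda=sp_{\lambda'}$.
- **(U3)** Let $l(\lambda)\le n$. Evaluating $o_\lambda$ at the eigenvalues of $g\in SO_{2n+1}$ or $g\in SO_{2n}$ gives $\chi_\lambda(g)$. The same holds for $sp_\lambda$ and $g\in Sp_{2n}$.

For $f\in\Lambda$ put $\psi f=f(x_1^\ell,x_2^\ell,\dots)$, and expand
$$\psi\, o_\lambda=\sum_\mu a^{o}_{\lambda\mu}\,o_\mu,\qquad \psi\, sp_\lambda=\sum_\mu a^{sp}_{\lambda\mu}\,sp_\mu.\tag{6}$$

**Duality.** If $f$ is homogeneous of degree $d$, then $\omega\psi f=(-1)^{(\ell-1)d}\,\psi\omega f$. This holds for $f=p_d$ because $\psi p_d=p_{\ell d}$, and it follows in general because the power sums generate $\Lambda\otimes\mathbb Q$. By (U2) and the parity statement in (U1),
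$$a^{sp}_{\lambda\mu}=(-1)^{(\ell-1)|\lambda|}\,a^{o}_{\lambda'\mu'}.\tag{7}$$

**Degree bound.** Let $\Lambda_k$ be the space of symmetric functions of degree at most $k$ in the single variable $x_1$. It is spanned by the monomial symmetric functions indexed by the $\nu$ with $\nu_1\le k$. By unitriangularity in dominance order, it is also spanned by the $s_\nu$ with $\nu_1\le k$. By (U1), the same is true of the $o_\nu$ and of the $sp_\nu$.

Clearly $\psi\Lambda_k\subset\Lambda_{\ell k}$. Hence $a^o_{\lambda\mu}$ and $a^{sp}_{\lambda\mu}$ both vanish unless $\mu_1\le\ell\lambda_1$. Conjugating the partitions by means of (7) gives
$$a^o_{\lambda\mu}=a^{sp}_{\lambda\mu}=0\quad\text{unless}\quad l(\mu)\le\ell\,l(\lambda).\tag{8}$$

**Conclusion.** Let $n\ge\ell\,l(\lambda)$, and evaluate (6) at the eigenvalues of $g\in G$. By (8), property (U3) applies to every nonzero term. So the coefficient of $\chi^G_\mu$ in $\psi\chi^G_\lambda$ is $a^o_{\lambda\mu}$ for both orthogonal types, and $a^{sp}_{\lambda\mu}$ for the symplectic type.

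Taking $G=SO_{2m+1}$ and comparing with Proposition 2, we get
$$a^o_{\lambda\mu}=b_m(\lambda,\mu)\qquad\text{for all }\mu\text{ and all }m\ge\ell\,l(\lambda).\tag{9}$$
Both sides are zero if $l(\mu)>m$. This proves (a). Part (b) follows from (7), together with (9) for the pair $(\lambda',\mu')$. ∎

## 5. The bounds on $m$ are exact

**An example.** Take $\ell=2$, $\lambda=(2)$ and $m=n=3$, so that $n>\max(\ell\,l(\lambda),l(\lambda'))$. Take $\mu=(3)$. Then $L=GL_3$, and $\gamma_{\mu'}$ has values $(0,1,1)$ on the class $(-\frac52,-\frac12,\frac32)$. The corresponding module $\bigwedge^2\mathbb C^3$ occurs in $V(\lambda')=\bigwedge^2\mathbb C^7$, so $b_3(\lambda',\mu')\ne0$.

However, on $Sp_6$ the function $\psi\chi_{(2)}$ is even under $g\mapsto-g$, while $\chi_{(3)}$ is odd. So $\chi_{(3)}$ does not occur in $\psi\chi_{(2)}$, and formula (b) fails for this $m$.

Such a failure occurs in every rank below our bounds.

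**Proposition 3.** *Suppose that $l(\lambda)\le m<\ell\,l(\lambda)$. Then there is a partition $\mu$ with $l(\mu)\le m$ and $\mu_1\le\ell\lambda_1$ such that $b_m(\lambda,\mu)\ne0$ and $a^o_{\lambda\mu}=0$.*

Thus (a) fails for these $m$. Applying the proposition to $\lambda'$ shows that (b) fails whenever $l(\lambda')\le m<\ell\,l(\lambda')$. In that case the bound on the first part ensures that the offending symplectic weight has length at most $\ell\,l(\lambda)\le n$.

*Proof.* Let $S_+$ be the positive half of $S$. Call $\mu$ *balanced* if $(\mu_i-i)_{1\le i\le m}$ is, modulo $\ell$, a rearrangement of $(-i)_{1\le i\le m}$. This condition does not depend on $m\ge l(\mu)$. It is the usual condition that $\mu$ has empty $\ell$-core. It says that $w(\mu+\rho)\in\rho+\ell P$ for some $w\in W$ preserving $S_+$.

Given such a $w$, sort the values of $w(\mu+\rho)$ on the positive part of each class. The resulting odd function is positive on $S_+$ and increasing on each whole class, so it is the solution of (2). Conversely, if that solution is positive on $S_+$, then its $w$ preserves $S_+$. Hence, when $\varepsilon(\mu)\ne0$,
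$$\mu\text{ is balanced}\iff\rho+\ell\gamma_\mu>0\text{ on }S_+.\tag{10}$$

*Step 1: if $a^o_{\lambda\mu}\ne0$, then $\mu$ is balanced.* (This recovers the vanishing criterion of [L2, §4.4].) For this step only, work in a rank $M\ge\ell(|\lambda|+1)$. By (9), $\gamma_\mu$ is a weight of $V(\lambda)\subset(\mathbb C^{2M+1})^{\otimes|\lambda|}$. So it is nonzero at no more than $|\lambda|$ negative points. Each class has more than $|\lambda|$ negative points, so $\gamma_\mu$ vanishes at one of them. Since $\gamma_\mu$ is $L$-dominant, it is nonnegative on $S_+$. Now apply (10).

*Step 2: in the given rank $m$, some unbalanced $\mu$ has $b_m(\lambda,\mu)\ne0$.* The hypothesis forces $\ell\ge2$, so the class $C$ of $-\frac12$ is disjoint from $-C$. It has $q=\lfloor m/\ell\rfloor<l(\lambda)$ positive points. Hence some weight in the orbit $W\lambda$ is positive at $q+1$ points of $C$. Let $\gamma$ be its $L$-dominant $W_L$-conjugate. Then $\gamma$ is positive at the top $q+1$ points of $C$, which include $-\frac12$. Therefore $(\rho+\ell\gamma)(\frac12)<0$.

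For a positive root $\alpha$ of $L$ we have $\|\gamma+\alpha\|>\|\gamma\|=\|\lambda\|$, so $\gamma+\alpha$ is not a weight of $V(\lambda)$. Thus $V^L(\gamma)$ occurs in $V(\lambda)$.

The odd function $\rho+\ell\gamma$ takes values in $\mathbb Z+\frac12$. It is injective, because it is increasing on each class and preserves residues. So it equals $w(\mu+\rho)$ for some $w\in W$ and some partition $\mu$ with $l(\mu)\le m$. Comparing largest values gives $\mu_1\le\ell\lambda_1$. Since $\gamma_\mu=\gamma$, we have $b_m(\lambda,\mu)\ne0$. By (10), $\mu$ is not balanced, so $a^o_{\lambda\mu}=0$ by Step 1. ∎

## Appendix A. Comparison with Lecouvey's notation

We check that (2) gives the data of [L2, §§4.1–4.3]. In this appendix only, parts are listed increasingly, $\mu_1\le\dots\le\mu_m$, as they are there. With congruences taken modulo $\ell$, Lecouvey sets
$$I^{(k)}=\{1\le i\le m:\mu_i+i\equiv k\},\qquad J^{(k)}=\{1-m\le x\le m:x\equiv k\},$$
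and $X^{(k)}=(-I^{(k)})\cup I^{(\ell+1-k)}$ for $1\le k\le\lceil\ell/2\rceil$.

His sign is zero unless $|X^{(k)}|=|J^{(k)}|$ for all these $k$. Otherwise it is $\det w_0$, where $w_0$ is the signed permutation for which $\widetilde w_0$ maps each $X^{(k)}$ increasingly onto $J^{(\ell+1-k)}$. Here $\widetilde w_0(i)$ equals $w_0(i)$ if $w_0(i)>0$, and $w_0(i)+1$ otherwise.

**The sign and the subgroup.** Identify a signed index $i$ with $i-\frac12\operatorname{sgn}i\in S$, and an element $x\in J^{(k)}$ with $x-\frac12\in S$. Then $w_0$ and $\widetilde w_0$ become the same element of $W$. The value of $\mu+\rho$ at the index $i$ is
$$\beta_i=\operatorname{sgn}(i)\,(\mu_{|i|}+|i|-\tfrac12).$$

The set $J^{(\ell+1-k)}$ becomes $C_k=\{s\in S:s\equiv\frac12-k\}$, and $J^{(k)}$ becomes $-C_k$. Also $X^{(k)}=\{i:\beta_i\equiv\frac12-k\}$. The sets $\pm C_k$ exhaust the classes. So his cardinality test is the solvability of (2), and $w_0=w$.

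His Levi subgroup has its factors on the index sets $X^{(k)}$, the last factor being orthogonal when $\ell$ is odd. The element $w_0$ conjugates it to $L$, and conjugation does not change branching multiplicities.

**The weight.** Let $k\le\ell/2$, and let $i$ be the $j$-th smallest element of $X^{(k)}$. With $\alpha_k=(\max J^{(k)}-k)/\ell$, the corresponding entry of his weight is
$$\frac{\beta_i+k-\frac12}{\ell}-j+\alpha_k+1 .$$
The $j$-th smallest point of $C_k$ is $s=\frac12-k+\ell(j-1-\alpha_k)$. So this entry is $(\beta_i-s)/\ell=\gamma_\mu(s)$.

Finally, let $\ell=2p+1$, and let $i$ be the $j$-th smallest element of $I^{(p+1)}$. His entry for the orthogonal factor is $(\mu_i+i+p)/\ell-j$. This again equals $(\beta_i-s)/\ell=\gamma_\mu(s)$, where $s=\ell(j-\frac12)$ is the $j$-th positive point of $C_{p+1}$.

## Appendix B. The classical facts (U1)–(U3)

For completeness we give the standard generating function argument, which goes back to Weyl [W] and Littlewood. In a second alphabet $y$, put
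$$F_+=\prod_{i\le j}(1-y_iy_j),\qquad F_-=\prod_{i<j}(1-y_iy_j).$$
Let $K=\prod_{i,j}(1-x_iy_j)^{-1}=\sum_\nu s_\nu(x)s_\nu(y)$ be the Cauchy kernel. Define $o_\lambda$ and $sp_\lambda$ by
$$\sum_\lambda o_\lambda(x)s_\lambda(y)=F_+K,\qquad\sum_\lambda sp_\lambda(x)s_\lambda(y)=F_-K .$$

**(U1).** Each $F_\pm$ is $1$ plus symmetric terms of positive even degree. By Pieri's rule, multiplying $s_\nu$ by a symmetric function produces only $s_\lambda$ with $\lambda\supseteq\nu$. Comparing coefficients of $s_\lambda(y)$ gives (U1).

**(U2).** We have $\log F_\pm=-\sum_{r\ge1}(p_r^2\pm p_{2r})/2r$, so $\omega F_+=F_-$. Applying $\omega$ in both alphabets fixes $K$, and (U2) follows.

**(U3).** Let $g$ have eigenvalues $t_1^{\pm1},\dots,t_n^{\pm1}$, together with $1$ for $SO_{2n+1}$. Put $z_i=t_i+t_i^{-1}$ and $D(z)=\prod_{i<j}(z_i-z_j)$. Weyl's character formula reads
$$\chi_\lambda(g)=\det\big(q_{\lambda_j+n-j}(z_i)\big)/D(z).$$
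Here $q_0=1$, and for $k\geq 1$ the table gives $q_k$ as a monic polynomial of degree $k$ in $z=t+t^{-1}$. In each case $\sum_{k\ge0} q_ky^k=c(y)/(1-zy+y^2)$.

| $G$ | $q_k$ | $c(y)$ |
|---|---|---|
| $Sp_{2n}$ | $(t^{k+1}-t^{-k-1})/(t-t^{-1})$ | $1$ |
| $SO_{2n+1}$ | $(t^{k+1/2}-t^{-k-1/2})/(t^{1/2}-t^{-1/2})$ | $1+y$ |
| $SO_{2n}$ | $t^k+t^{-k}$ | $1-y^2$ |

For $y=(y_1,\dots,y_n)$ we obtain
$$\sum_{l(\lambda)\le n}\chi_\lambda(g)s_\lambda(y)=\frac1{D(z)D(y)}\det\left(\frac{c(y_j)}{1-z_iy_j+y_j^2}\right)=\frac{F_-\prod_jc(y_j)}{\prod_{i,j}(1-z_iy_j+y_j^2)}.$$
The first equality is the Cauchy–Binet formula. The second is Cauchy's determinant
$$\det\big((1-z_iu_j)^{-1}\big)=D(z)D(u)\prod_{i,j}(1-z_iu_j)^{-1}$$
at $u_j=y_j/(1+y_j^2)$, for which
$$u_i-u_j=\frac{(y_i-y_j)(1-y_iy_j)}{(1+y_i^2)(1+y_j^2)}.$$

Now specialize $x$ to the eigenvalues of $g$. Since $F_+=F_-\prod_j(1-y_j^2)$, the generating function just computed equals $F_-K$ in the symplectic case and $F_+K$ in both orthogonal cases. The $s_\lambda(y_1,\dots,y_n)$ with $l(\lambda)\le n$ are linearly independent and the others vanish, so (U3) follows. ∎
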